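\documentclass[amssymb,aps,amsmath]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bC}{{\mathbb C}}

\begin{document}

\title{The Memory Cost of a Proper Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much memory would nature need to hold a decohered system in a definite
pure state? In Srikanth's computational model of quantum measurement, an
improper mixture is replaced by the proper mixture that is cheapest to store.
We calculate this least memory for $n$ particles that decohere independently,
allowing any encoding of states and any transition rule, linear or not. At
small error it grows as $2^{nE_C}$ bits, where $E_C$ is the entanglement cost
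of the single-particle decoherence channel. This holds for every degradable
channel of positive quantum capacity, for all sufficiently weak noise, and for
arbitrary noise on particles with a large enough undisturbed degree of freedom.
A counterexample shows that some such condition is needed. For decoherence in
a pointer basis the exponent has a single-letter formula, and below it the
fidelity tends to zero. For qubits whose environmental records have overlap
$c$, it is the binary entropy of $(1-\sqrt{1-c^2})/2$. This fixes the
`Heisenberg cut' that follows from a given memory budget.
\end{abstract}
\maketitle

\section{Introduction}

Decoherence explains why interference between the outcomes of a measurement is
hard to see, but it leaves the measured system without a state vector of its
own \cite{joos,zurek}. Suppose that a $D$-level particle leaves a record of its
pointer variable $x$ in the environment,
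$|x\rangle\to|x\rangle|e_x\rangle$. Its density operator then passes through
the channel
\be
\label{pointer}
\cN(\rho)_{xy}=\Gamma_{xy}\,\rho_{xy},\qquad
\Gamma_{xy}=\langle e_y|e_x\rangle .
\ee
In the terminology of d'Espagnat \cite{esp}, the result is an improper mixture.
A theory that assigns definite states must replace it by a proper mixture, that
is, by a randomly chosen pure state with the same average. Many ensembles have
that average, and the density operator does not single one out.

Srikanth \cite{srik} proposed that the choice is made on grounds of memory. In
his model nature stores each amplitude with $\mu$ bits, so that $n$ entangled
particles occupy $\mu D^n$ bits. When this exceeds a budget of $\mu2^{\mu/2}$
bits, the system undergoes an `information transition' into the ensemble that
needs the least memory. The Heisenberg cut then falls at
$n_{\max}=\mu/(2\log D)$. If the records $|e_x\rangle$ are orthogonal, the
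cheapest ensemble consists of products of pointer states. After a finite time,
however, the records usually still overlap. Ref.~\cite{srik} uses the same
product states in this case, but they erase the off-diagonal elements that
survive in Eq.~(\ref{pointer}). The least memory that preserves the density
operator is thus left undetermined.

Without noise the answer is known. A volume argument shows that an arbitrary
state of $n$ qubits takes of order $2^n$ bits, and covering arguments of this
kind also limit remote state preparation \cite{rsp,kundu}. Montanaro
\cite{mont} showed that as many bits are needed merely to sample measurement
outcomes, and a related bound has been tested experimentally \cite{kret}.
Closest to our question is the recent work of Svegborn, Bernal and Tavakoli
\cite{sbt}. They define the classical complexity of a set of states as the
number of classical messages needed to prepare its members as mixtures. For
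the states $v|\psi\rangle\langle\psi|+(1-v)I/d$ in dimension $d$, they prove
that at least $(d-1)\log[1/(1-v)]$ bits are needed, and they give a
construction. That noise acts on the system as a whole, and at fixed $v$ it
leaves the memory proportional to the dimension.

Noise that acts on each particle changes the exponent itself. Numerical
trajectory methods exploit this by seeking the ensemble with the least
entanglement \cite{vovk,cheng,chen,cichy}, but they work within a chosen data
structure. Two general bounds on the exponent can be read from earlier work.
One can protect $nQ$ qubits by a code, where $Q$ is the quantum capacity
\cite{dev}, and apply the volume argument to them. The exponent is therefore
at least $Q$. On the other side, Berta, Brand\~ao, Christandl and Wehner
\cite{bbcw} showed that $n$ uses of a channel can be simulated with $nE_C$
ebits and classical communication, where $E_C$ is its entanglement cost. Their
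construction implies that the exponent is at most $E_C$. Their converse does not
apply here, since it concerns a linear simulation acting on an unknown state,
whereas a transition rule may use the full description of the state. The
ratio $E_C/Q$ is unbounded even for dephasing of a qubit. Covering numbers of
channel outputs also appear in the theory of identification \cite{hw,singh},
but there each output has to be close to a single listed state, and mixtures
are not allowed.

The present work closes the gap for a wide class of channels, which includes
all those of the form (\ref{pointer}). Let $\cM_\epsilon$ be the least memory,
in bits, at error $\epsilon$. We show that
\be
\label{law}
\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\log\cM_\epsilon(\cN^{\otimes n})}{n}
=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\log\cM_\epsilon(\cN^{\otimes n})}{n}
=E_C(\cN).
\ee
The new part is the lower bound. We feed a random state to an arbitrary
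transition rule and extract from it a measurement of the environment. We then
show that the same measurement reduces the entanglement between the system and
a reference to a Schmidt rank no larger than the number of stored bits. Two
features of the argument are borrowed from the work of Hayden and Winter on
quantum identification \cite{hw}: a condition on the sign of the coherent
information, and the use of a small noiseless side system.

Section \ref{mem} defines the memory and states the results. Section \ref{up}
gives the upper bound and Section \ref{low} the lower bound. Section \ref{mez}
evaluates the exponent for measurement interactions and other common noises,
and Section \ref{cut} draws the consequences for the Heisenberg cut.

\section{Memory allocation depends on the choice of ensemble}\label{mem}

All spaces are finite-dimensional, $\log$ is to base 2, and $h$ is the binary
entropy. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace,
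Hilbert--Schmidt and operator (or Euclidean) norms, and
$\langle X,Y\rangle=\Tr X^\dag Y$. The fidelity is
$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. It satisfies
\be
\label{fid}
F(XX^\dag,YY^\dag)=\|Y^\dag X\|_1,\qquad
|F(\rho,\sigma)-F(\rho',\sigma)|\le\|\rho-\rho'\|_1^{1/2}.
\ee
The second relation follows from the Powers--St{\o}rmer inequality
$\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$.

A {\em register} of $\cM$ bits is any list of $N\le2^{\cM}$ unit vectors
$\phi_\lambda$. A {\em transition rule} assigns probabilities
$p(\lambda|\psi)$ to each input vector $\psi$. Nothing is assumed about the
structure of the list, and the rule need not be linear, continuous or
computable. The register has fidelity $F$ for a channel $\cT$ if some rule
achieves
\be
\label{register}
F\Big(\cT(|\psi\rangle\langle\psi|),\
\sum_\lambda p(\lambda|\psi)|\phi_\lambda\rangle\langle\phi_\lambda|\Big)\ge F
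\quad\mbox{for all }\psi .
\ee
For $0<\epsilon<1$, let $\cM_\epsilon(\cT)$ be the least integer $\cM\ge1$ for
which $F^2\ge1-\epsilon$ is possible. As in Ref.~\cite{srik}, the memory is
allocated for the worst input.

By joint concavity of $F$, Eq.~(\ref{register}) extends to mixed inputs. Hence a
register for $\cT$ gives one of the same fidelity for
${\cal D}\circ\cT\circ{\cal E}$, for any channels ${\cal E}$ and ${\cal D}$.
One lists the eigenvectors of each
${\cal D}(|\phi_\lambda\rangle\langle\phi_\lambda|)$, which multiplies $N$ by
the output dimension. We call this the processing property.

The model of Ref.~\cite{sbt} also allows mixed states in the list, and lets the
list depend on a shared random variable. Neither freedom affects our exponents.
Mixed states can be replaced by their eigenvectors. The random variable can be
replaced by a fixed sample of its values, as in Newman's argument \cite{newman}.
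By Hoeffding's inequality for the matrix elements and a union bound over a net
of inputs, a sample of size polynomial in the dimensions changes the fidelity
arbitrarily little. For $n$ particles both steps cost only $O(n)$ bits.

Let $\cT$ have output $B$, environment $E$ and Kraus operators $A_j$. For an
input state $\omega$, let $S_B(\omega)$ and $S_E(\omega)$ be the entropies of
the output and the environment. Their difference is the coherent information.
If $\omega$ is purified by a reference $R$, we denote by $\rho_\omega$ the
resulting state of $BR$. We identify vectors of $BR$ with matrices, so that
$\rho_\omega$ is the mixture of the unnormalized vectors $A_j\sqrt\omega$. Every
pure-state decomposition of $\rho_\omega$ arises from some Kraus decomposition
in this way \cite{hjw}. The entropy of a state $\varrho$ is the infimum of
$-\Tr\varrho\log\tau$ over $\tau>0$ with $\Tr\tau\le1$. The entanglement of
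formation is therefore
\be
\label{ef}
E_F(\rho_\omega)=\inf\Tr\,\omega H,\qquad
H=\sum_jA_j^\dag(-\log\tau_j)A_j ,
\ee
where the infimum is over finite Kraus decompositions and such operators
$\tau_j$. In particular it is concave in $\omega$. Put
$E_1(\cT)=\max_\omega E_F(\rho_\omega)$. The entanglement costs of a state
\cite{hht} and of a channel \cite{bbcw} are
\be
\label{ec}
E_C(\rho)=\lim_{n\to\infty}\frac{E_F(\rho^{\otimes n})}{n},\qquad
E_C(\cN)=\lim_{n\to\infty}\frac{E_1(\cN^{\otimes n})}{n},
\ee
and $Q(\cN)\le E_C(\cN)\le E_1(\cN)$ \cite{bbcw}.

Now let $\cN$ be a single-particle channel with output dimension $D'$. We need
the largest output entropy at which its coherent information can be negative,
\be
\label{sstar}
S_*(\cN)=\sup\{S_B(\omega):S_B(\omega)<S_E(\omega)\},
\ee
with $S_*=0$ if there is no such $\omega$. Our results are the following.

(A) {\em For every $\cN$ and $\delta>0$ there is $\kappa>0$ such that, for
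large $n$, a register of at most $2^{n(E_C(\cN)+\delta)}$ bits has fidelity
$1-2^{-\kappa n}$ for $\cN^{\otimes n}$.}

(B) {\em If $Q(\cN)>0$ and $S_*(\cN)<E_C(\cN)$, then}
\be
\label{B}
\liminf_{n\to\infty}\frac1n\log\cM_\epsilon(\cN^{\otimes n})
\ge E_C(\cN)-\epsilon\log D' ,
\ee
{\em and so Eq.~(\ref{law}) holds.}

(C) {\em If $Q(\cN)>0$ and $\omega$ is a single-particle state with
$S_B(\omega)\ge S_E(\omega)$, then for every $0<\epsilon<1$}
\be
\label{C}
\liminf_{n\to\infty}\frac1n\log\cM_\epsilon(\cN^{\otimes n})\ge E_C(\rho_\omega).
\ee

The hypothesis of (B) is met in three broad situations.

(i) The channel is degradable \cite{ds} and $Q>0$. Its coherent information is
then never negative, so $S_*=0<Q\le E_C$.

(ii) The channel is sufficiently close to the identity on $\bC^D$, $D\ge2$.
Indeed $S_*\le\max_\omega S_E(\omega)$ tends to zero with the noise, while
$Q\ge S_B(I/D)-S_E(I/D)$ tends to $\log D$.

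(iii) The channel is $\cN\otimes\id_d$, where $\cN$ is arbitrary and $d$ exceeds
its number $r$ of Kraus operators. Then $S_*\le\log r<\log d\le Q$. The exponent
is $E_C(\cN\otimes\id_d)=E_C(\cN)+\log d$. Here `$\le$' follows by simulating
the two factors separately, and `$\ge$' because appending a pure entangled state
adds its entropy to $E_F$. The entanglement cost of every channel is thus
determined by a classical memory requirement.

\section{Decoherence reduces the memory requirement}\label{up}

Statement (A) rests on the minimax argument of Ref.~\cite{bbcw}. We give a short
derivation, because the operator inequality it produces is needed again later.

Let $\cT=\cN^{\otimes\ell}$ and $E_1=E_1(\cT)$. The operators $H$ in
Eq.~(\ref{ef}) form a convex set, since two Kraus decompositions can be joined
with weights. By the minimax theorem \cite{sion}, one of them satisfies
$H\le(E_1+\delta)I$. For sufficiently small $s>0$ we then have
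\be
\sum_jA_j^\dag\tau_j^{-s}A_j=I+s(\ln2)H+O(s^2)\le2^{s(E_1+2\delta)}I .
\ee
Take $t$ blocks, and let $A_J$ and $\tau_J$ be the tensor products labelled by
strings $J=(j_1,\dots,j_t)$. Let $P_J$ project onto the eigenvalues of $\tau_J$
that are at least $1/k$, where $k=2^{t(E_1+3\delta)}$. Its rank is at most $k$,
and $I-P_J\le(k\tau_J)^{-s}$. Hence
$\sum_JA_J^\dag(I-P_J)A_J\le2^{-ts\delta}I$.

Choose $\ell$ large and $t=\lfloor n/\ell\rfloor$, and let $P_J$ act as the
identity on the remaining particles. Replace any vanishing $P_J$ by a projector
of rank one. After renaming $\delta$, we obtain for every $\delta>0$ and all
large $n$ a Kraus decomposition of $\cN^{\otimes n}$ with $2^{O(n)}$ terms such
that
\be
\label{tail}
{\rm rank}\,P_J\le2^{n(E_C(\cN)+\delta)},\qquad
\sum_JA_J^\dag(I-P_J)A_J\le2^{-\kappa n}I ,
\ee
where $\kappa>0$ does not depend on $n$.

The register holds $J$ and a point of a $2^{-n}$-net of the unit sphere in the
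range of $P_J$. This takes $O(n)+2(n+2)\max_J{\rm rank}\,P_J$ bits. Given
$\psi$, the rule picks $J$ with the Born probability $w_J=\|A_J\psi\|^2$ and
stores the net point $\phi_J$ nearest to the normalized vector $P_JA_J\psi$ (any
point, if this vector vanishes). By Eq.~(\ref{fid}),
\be
F\ge\sum_J\sqrt{w_J}\,|\langle\phi_J|A_J\psi\rangle|
\ge(1-2^{-n})\sum_J\|P_JA_J\psi\|^2\ge(1-2^{-n})(1-2^{-\kappa n}).
\ee
Adjusting $\delta$ and $\kappa$ gives (A).

\section{Can nature do with less?}\label{low}

The rule just described measures the environment in a fixed way. A general rule
can choose its ensemble after inspecting $\psi$, and can look for members that
happen to be on its list. We now show that this freedom does not lower the
exponent. It is convenient to attach a noiseless side system of dimension $d$,
which will later be supplied by a small fraction of the particles.

\subsection{A Gaussian estimate}\label{gauss}

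For a matrix $K$, let $\|K\|_{(k)}$ be the maximum of $\|PK\|_2$ over projectors
of rank at most $k$. This is a norm, and its square is the sum of the $k$
largest squared singular values.

Let $K_1,\dots,K_r$ be $b\times a$ matrices, and write $K_e=\sum_ie_iK_i$ for
$e\in\bC^r$. Assume that, for some $\gamma\ge1$,
\be
\label{K}
\|K_e\|_2\le\|e\|\ \mbox{ for all }e,\qquad \sum_iK_iK_i^\dag\le\gamma I .
\ee
Let $\phi_1,\dots,\phi_N$ be $b\times d$ matrices with $\|\phi_\lambda\|_2=1$.
Let $G$ be an $a\times d$ matrix of independent complex Gaussian entries with
mean zero and variance $1/d$. Fix $0<\eta\le1/2$, put $m=\ln(20N)$ and
$\Lambda=\ln[20d(b+r)]$, and suppose that the integers $d$ and $k$ satisfy
\be
\label{dk}
d\ge9\gamma\eta^{-4}\Lambda^2,\qquad kd\ge6\eta^{-4}m\ln(5/\eta).
\ee
We claim that {\em with probability at least $3/4$,}
\be
\label{key}
|\langle\phi_\lambda,K_eG\rangle|\le\|K_e\|_{(k)}+9\eta\|e\|
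\quad\mbox{\em for all $\lambda$ and all $e\in\bC^r$.}
\ee

A union bound over $e$ is not available, because $r$ may be exponentially larger
than $kd$. The proof shows that only about $(5/\eta)^{2m}$ values of $e$ matter
for each $\lambda$. It has three steps.

{\em Step 1: no $K_e$ is stretched by $G$.} Write the columns of $G$ as
$g_j/\sqrt d$, and let $L_j$ be the $b\times r$ matrix with $L_je=K_eg_j$. Then
$\|K_eG\|_2^2=d^{-1}\sum_j\|L_je\|^2$. By Eq.~(\ref{K}),
$\Theta:=\bE L_j^\dag L_j\le I$ and $\bE L_jL_j^\dag\le\gamma I$. Note that
$e^\dag\Theta e=\|K_e\|_2^2$.

The tail bound for rectangular Gaussian series \cite[Theorem 1.5]{tropp} gives
$\Pr(\|L_j\|^2>t)\le(b+r)\exp(-t/2\gamma)$. So, except with probability $1/20$,
$\|L_j\|^2\le2\gamma\Lambda$ for all $j$. Let $Y_j=L_j^\dag L_j$ when this
inequality holds for $j$, and $Y_j=0$ otherwise. The matrices $Y_j+I-\bE Y_j$
are independent and positive, have mean $I$, and have norm at most
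$3\gamma\Lambda$. By the matrix Chernoff bound \cite[Theorem 1.1]{tropp}, the
norm of their average exceeds $1+\eta^2$ with probability at most
$r\exp[-\eta^4d/(9\gamma\Lambda)]\le1/20$. Since $\bE Y_j\le\Theta$, we have,
except with probability $1/10$,
\be
\label{stretch}
\|K_eG\|_2^2\le\|K_e\|_2^2+\eta^2\|e\|^2\quad\mbox{for all }e .
\ee

{\em Step 2: the overlaps have a short description.} Let $u_\lambda\in\bC^r$
have components $\langle\phi_\lambda,K_iG\rangle$, so that
$\langle\phi_\lambda,K_eG\rangle=u_\lambda^Te$. This is a complex Gaussian
vector, and the trace of its covariance is
\be
\bE\|u_\lambda\|^2=\frac1d\sum_i\|K_i^\dag\phi_\lambda\|_2^2
\le\frac\gamma d\le\eta^2 .
\ee
Let $V_\lambda$ be the span of the eigenvectors of the covariance with
eigenvalue above $\eta^2/m$. Its dimension is at most $m$. The norm of the
component of $u_\lambda$ orthogonal to $V_\lambda$ has mean at most $\eta$, and
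is an $(\eta/\sqrt m)$-Lipschitz function of a standard complex Gaussian vector.
By Gaussian concentration \cite{blm}, it exceeds $2\eta$ with probability at
most $\exp(-m)=1/(20N)$.

When Eq.~(\ref{stretch}) holds, $\|u_\lambda\|\le2$. Fix an $\eta$-net
$Z_\lambda$ of the ball of radius 2 in $V_\lambda$, with at most
$(1+4/\eta)^{2m}\le(5/\eta)^{2m}$ points. These nets do not depend on $G$.
Except on a further event of probability $1/20$, each $u_\lambda$ is within
$3\eta$ of a point of $Z_\lambda$.

{\em Step 3: one vector $e$ for each net point.} Define
\be
v(z)=\max_{\|e\|\le1}\left({\rm Re}\,z^Te-\|K_e\|_{(k)}\right).
\ee
This function is 1-Lipschitz. By homogeneity and a choice of phase,
Eq.~(\ref{key}) follows if $v(u_\lambda)\le9\eta$ for all $\lambda$.

For each $\lambda$ and each $z\in Z_\lambda$, fix a maximizer $e$. Split
$K_e=K'+K''$ by the singular value decomposition, with the $k$ largest singular
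values in $K'$. The two parts have orthogonal ranges,
$\|K'\|_2=\|K_e\|_{(k)}$, and $\|K''\|^2\le1/k$. We require that
\be
\label{two}
|\langle\phi_\lambda,K''G\rangle|\le\eta,\qquad
\|K''G\|_2^2\ge\|K''\|_2^2-\eta^2 .
\ee
The first quantity is a complex Gaussian of variance at most $1/(kd)$, so the
first inequality fails with probability at most $\exp(-\eta^2kd)$.

For the second, $\|K''G\|_2^2=\sum_\alpha w_\alpha x_\alpha$ with independent
unit exponential variables $x_\alpha$. The weights are the squared singular
values of $K''$ divided by $d$, each repeated $d$ times, so
$\sum w_\alpha^2\le1/(kd)$. Since $\bE\exp[-t(x_\alpha-1)]\le\exp(t^2/2)$ for
$t\ge0$, the second inequality fails with probability at most
$\exp(-\eta^4kd/2)$. By Eq.~(\ref{dk}), the probability that Eq.~(\ref{two})
fails for some pair $(\lambda,z)$ is at most
$2N(5/\eta)^{2m}\exp(-\eta^4kd/2)\le1/10$.

The exceptional events have total probability at most $1/4$. Outside them, fix
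$\lambda$, take $z\in Z_\lambda$ within $3\eta$ of $u_\lambda$, and take its
maximizer $e$. Equations (\ref{stretch}) and (\ref{two}) give
\be
\|K'G\|_2^2=\|K_eG\|_2^2-\|K''G\|_2^2\le\|K'\|_2^2+2\eta^2 .
\ee
Therefore
\be
v(u_\lambda)\le v(z)+3\eta
\le|u_\lambda^Te|-\|K'\|_2+6\eta
\le\|K'G\|_2-\|K'\|_2+7\eta\le9\eta ,
\ee
which proves the claim.

\subsection{A register yields a measurement of the environment}\label{oneshot}

For a channel $\cT$ and an input state $\omega$, define
\be
f_k(\cT,\omega)=\sup\sum_j\|A_j\sqrt\omega\|_{(k)}^2 ,
\ee
where the supremum is over Kraus decompositions. This is the largest average
weight that a measurement of the environment can place on $k$ Schmidt
coefficients of $BR$.

Let $\Psi=\sum_iA_i\sqrt\omega\otimes|i\rangle$ be the pure state of $BER$,
regarded as a matrix from $R$ to $BE$, and put $b=\dim B$, $r=\dim E$. Suppose
that there are a matrix $\Psi'$ and a full-rank state $\zeta$ of $E$ such that,
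for some $\gamma\ge1$,
\be
\label{flat}
\|\Psi'\|_2\le1,\qquad\|\Psi-\Psi'\|_2^2\le\theta,\qquad
\Tr_E\big[(I\otimes\zeta^{-1})\Psi'\Psi'^\dag\big]\le\gamma I .
\ee
We claim that {\em if a list of $N$ vectors has fidelity $F$ for
$\cT\otimes\id_d$, and Eq.~(\ref{dk}) holds, then}
\be
\label{one}
\sqrt{1-\eta}\,F\le\sqrt{f_k(\cT,\omega)}+13\eta+5\sqrt\theta .
\ee

Choose the basis $|i\rangle$ of $E$ to diagonalize
$W=\zeta+\Tr_B\Psi'\Psi'^\dag$. Its eigenvalues $q_i$ are positive and sum to at
most 2. Define $K_i$ by $\Psi'=\sum_i\sqrt{q_i}K_i\otimes|i\rangle$. The first
condition in Eq.~(\ref{K}) follows from $\Tr_B\Psi'\Psi'^\dag\le W$. The second
follows from $W^{-1}\le\zeta^{-1}$, because
$\sum_iK_iK_i^\dag=\Tr_E[(I\otimes W^{-1})\Psi'\Psi'^\dag]$.

The random variable $\|\sqrt\omega G\|_2^2$ has mean 1 and variance at most
$1/d$. By Chebyshev's inequality and Eq.~(\ref{dk}), it is at least $1-\eta$
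with probability at least $9/10$. By Markov's inequality,
$\|(\Psi-\Psi')G\|_2^2\le10\theta$ with probability at least $9/10$. We can
therefore fix a $G$ for which both bounds and Eq.~(\ref{key}) hold.

Give the transition rule the input $\psi=\sqrt\omega G/\|\sqrt\omega G\|_2$,
read as a vector of the input system and the side system, and let $p_\lambda$ be
the probabilities it returns. The true output is the mixture of the vectors
$A_i\psi$. By Eq.~(\ref{fid}) and the duality of the trace and operator norms,
there is a matrix $c$ with $\|c\|\le1$ such that
\be
\label{uhl}
\sqrt{1-\eta}\,F\le\sum_\lambda\sqrt{p_\lambda}\,
|\langle\phi_\lambda,A'_\lambda\sqrt\omega G\rangle|,\qquad
A'_\lambda=\sum_ic_{\lambda i}A_i .
\ee
Adding rows to $c$ makes it an isometry. The $A'_\lambda$ are thus part of a
Kraus decomposition of $\cT$, and
$\sum_\lambda\|A'_\lambda\sqrt\omega\|_{(k)}^2\le f_k$.

Let $e_\lambda$ have components $c_{\lambda i}\sqrt{q_i}$, and put
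$\Delta_\lambda=A'_\lambda\sqrt\omega-K_{e_\lambda}$. Since $\|c\|\le1$,
\be
\sum_\lambda\|e_\lambda\|^2\le2,\qquad
\sum_\lambda\|\Delta_\lambda\|_2^2\le\theta,\qquad
\sum_\lambda\|\Delta_\lambda G\|_2^2\le10\theta .
\ee
The vectors $e_\lambda$ depend on $G$, but Eq.~(\ref{key}) holds for all $e$ at
once. It gives
\be
|\langle\phi_\lambda,A'_\lambda\sqrt\omega G\rangle|
\le\|A'_\lambda\sqrt\omega\|_{(k)}+\|\Delta_\lambda\|_2
+9\eta\|e_\lambda\|+\|\Delta_\lambda G\|_2 .
\ee
Insert this in Eq.~(\ref{uhl}) and apply the Cauchy--Schwarz inequality to each
term. As $9\sqrt2<13$ and $1+\sqrt{10}<5$, Eq.~(\ref{one}) follows.

\subsection{Large systems}\label{large}

We now verify Eq.~(\ref{flat}) for $\cT=\cN^{\otimes n}$ and an input
$\omega_n$ that commutes with permutations of the particles. Below, $\poly$
denotes a polynomial in $n$, which may change from line to line.

We use standard facts about Schur--Weyl duality \cite{kw,cm,harrow}. The
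$n$-fold tensor power of a fixed space splits into $\poly$ isotypic components
of the permutation group, with projectors $\Pi_\beta$ labelled by Young
diagrams. Write $H(\beta)$ for the Shannon entropy of the row lengths divided by
$n$. The irreducible representation $\beta$ has dimension between
$2^{nH(\beta)}/\poly$ and $2^{nH(\beta)}$, and multiplicity at most $\poly$. A
permutation-invariant state $\varrho$ commutes with $\Pi_\beta$, and each of its
eigenvalues in that component is at least as degenerate as this dimension.
Hence
\be
\label{sw}
{\rm rank}\,\Pi_\beta\le\poly\,2^{nH(\beta)},\qquad
\varrho\,\Pi_\beta\le\poly\,2^{-nH(\beta)}\,\Pi_\beta .
\ee
Moreover, $\Tr\,\Pi_\beta\tau^{\otimes n}$ is at most $\poly$ times $2^{-nx}$,
where $x$ is the relative entropy of $\beta/n$ with respect to the ordered
spectrum of $\tau$. So $H(\beta)$ differs from the entropy of $\tau$ by a fixed
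amount only with exponentially small probability, uniformly in $\tau$.

Let $\beta$ label the diagrams of the outputs and $\nu$ those of the
environments. Fix $\delta>0$ and put
\be
\Pi^{(\nu)}=\sum_{\beta:\,H(\beta)\ge H(\nu)-\delta}\Pi_\beta,\qquad
\Psi'=\sum_\nu(\Pi^{(\nu)}\otimes\Pi_\nu)\Psi .
\ee
Then $\|\Psi'\|_2\le1$, and
\be
\label{theta}
\theta_n:=\|\Psi-\Psi'\|_2^2=\Pr[H(\nu)>H(\beta)+\delta],
\ee
where the probability refers to measuring $\beta$ and $\nu$ in the state $\Psi$.
Let $\zeta$ be the uniform average of the states $\Pi_\nu/{\rm rank}\,\Pi_\nu$.
By Eq.~(\ref{sw}),
\be
\Tr_E\big[(I\otimes\zeta^{-1})\Psi'\Psi'^\dag\big]
\le\poly\sum_\nu2^{nH(\nu)}\,\Pi^{(\nu)}\cT(\omega_n)\Pi^{(\nu)}
\le\poly\,2^{n\delta}I .
\ee
Thus Eq.~(\ref{flat}) holds with $\gamma=\poly\,2^{n\delta}$.

Now consider $n_0$ particles, and let
$\cM=\cM_\epsilon(\cN^{\otimes n_0})$. With $Q=Q(\cN)>0$, set
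\be
\label{split}
n=\left\lfloor\frac{n_0}{1+3\delta/Q}\right\rfloor,\qquad
d=2^{\lceil2n\delta\rceil},\qquad\eta=\frac1n,\qquad k=\cM .
\ee
The other $n_0-n\ge3n\delta/Q$ particles can carry a $d$-dimensional system at a
rate below capacity. With suitable encoding and decoding they simulate $\id_d$
with vanishing error in the diamond norm \cite{dev,tema}. By the processing
property and Eq.~(\ref{fid}), we obtain a register of $\cM+O(n)$ bits with
fidelity $\sqrt{1-\epsilon}-o(1)$ for $\cN^{\otimes n}\otimes\id_d$.

For this register $m=O(\cM+n)$ and $\Lambda=O(n)$, so both conditions in
Eq.~(\ref{dk}) hold for large $n$. Equation (\ref{one}) then says that {\em the
number of stored bits bounds the Schmidt rank}:
\be
\label{reduce}
f_{\cM}(\cN^{\otimes n},\omega_n)\ge1-\epsilon-o(1)
\quad\mbox{whenever }\theta_n\to0 .
\ee

To prove (B), take $\delta<E_C(\cN)-S_*$, and let $\omega_n$ attain
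$E_1(\cN^{\otimes n})$. By concavity we may choose it permutation invariant. We
show that $\theta_n\to0$ by splitting the event in Eq.~(\ref{theta}) according to
whether $H(\beta)$ exceeds $S_*+\delta$.

First consider any product input $\omega^{\otimes n}$. Except with uniformly
exponentially small probability, $H(\beta)$ and $H(\nu)$ are within $\delta/2$
of $S_B(\omega)$ and $S_E(\omega)$. In that case $H(\nu)>H(\beta)+\delta$
implies $S_E>S_B$, hence $S_B\le S_*$ and $H(\beta)\le S_*+\delta$. The part of
the event with $H(\beta)>S_*+\delta$ is therefore exponentially unlikely for
product inputs. It is so for $\omega_n$ as well, because every
permutation-invariant state obeys
$\omega_n\le\poly\int\omega^{\otimes n}d\omega$ for a fixed probability measure
$d\omega$ \cite{ckr}.

It remains to bound the weight $w$ of the output on
$\Pi_0=\sum_{H(\beta)\le S_*+\delta}\Pi_\beta$. This projector has rank at most
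$k_0=\poly\,2^{n(S_*+\delta)}$. Take the decomposition in Eq.~(\ref{tail}), with
ranks at most $k_1=2^{n(E_C+\delta')}$ for an arbitrary $\delta'>0$. Let $P'_J$
project onto the range of $(I-\Pi_0)P_J$. It is orthogonal to $\Pi_0$, and
$I-\Pi_0-P'_J\le I-P_J$. Using
$\tau_J=\frac13(\Pi_0/k_0+P'_J/k_1+I/D'^{\,n})$ in Eq.~(\ref{ef}) gives
\be
\frac1nE_1(\cN^{\otimes n})\le w(S_*+\delta)+(1-w)(E_C+\delta')+o(1).
\ee
The left side tends to $E_C$, so $w(E_C-S_*-\delta)\le\delta'+o(1)$. As
$\delta'$ is arbitrary, $w\to0$, and so $\theta_n\to0$.

Equation (\ref{reduce}) now supplies a Kraus decomposition and projectors $P_j$
of rank at most $\cM$ that capture total weight $1-\epsilon-o(1)$. Using
$\tau_j=\frac12(P_j/\cM+I/D'^{\,n})$ in Eq.~(\ref{ef}), we find
\be
E_1(\cN^{\otimes n})\le1+\log\cM+(\epsilon+o(1))\,n\log D' .
\ee
Dividing by $n_0$, and letting $n_0\to\infty$ and then $\delta\to0$, proves (B).

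To prove (C), take $\omega_n=\omega^{\otimes n}$. Since $S_E\le S_B$, we have
$\theta_n\to0$ at once. Given a Kraus decomposition, let
$t_j=\|A_j\sqrt{\omega_n}\|_{(\cM)}$. Truncate each vector $A_j\sqrt{\omega_n}$
to its $\cM$ largest Schmidt coefficients, and let $\sigma$ be the normalized
mixture of the truncated vectors. By Eq.~(\ref{fid}),
$F(\rho_\omega^{\otimes n},\sigma)^2\ge\sum_jt_j^2$, and by Eq.~(\ref{reduce})
this can be made at least $1-\epsilon-o(1)$. The state $\sigma$ can be prepared
by local operations and classical communication from a maximally entangled state
of Schmidt rank $\cM$.

We now invoke the recently proved strong converse for the entanglement cost
\cite{sc1,sc2,sc3}. It states that, for every bipartite $\rho$ and every
$R<E_C(\rho)$, any state so prepared from Schmidt rank at most $2^{nR}$ has
exponentially small fidelity with $\rho^{\otimes n}$. Hence
$\liminf n^{-1}\log\cM\ge E_C(\rho_\omega)$, and (C) follows as $\delta\to0$.
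Statements (A) and (B) do not depend on this last theorem.

\subsection{Strong noise can be cheaper}\label{counter}

The condition on $S_*$ in (B) cannot simply be dropped. Let
${\cal W}(\rho)=(I\,\Tr\rho-\rho^T)/(D-1)$ be the Werner--Holevo channel
\cite{wh}, and consider $\cN={\cal W}^{\otimes j}\otimes\id_2$. Clearly
$Q(\cN)\ge1$. For $\omega=I/D$, the state $\rho_\omega$ of ${\cal W}$ is the
antisymmetric state, whose entanglement cost is at least $\log(4/3)$ in every
dimension \cite{csw}. Hence $E_C(\cN)\ge j\log(4/3)$.

Let $C$ denote the $n$ noiseless qubits, and let $X$ range over subsets of the
$jn$ noisy sites. Expanding the tensor product gives
\be
\cN^{\otimes n}(\rho)=\left(\frac{D}{D-1}\right)^{jn}
\sum_X(-D)^{-|X|}\,\rho_{XC}^{T_X}\otimes(I/D)^{\otimes(jn-|X|)} .
\ee
Transposing $X$ is the same as transposing everything and then $C$, so
$\|\rho_{XC}^{T_X}\|_1\le2^n$. The terms with $|X|>3n/\log D$ therefore have
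total trace norm at most
\be
2^n\left(\frac{D}{D-1}\right)^{jn}2^{-3n/2}\sum_XD^{-|X|/2}
=2^{-n/2}\left(\frac{D+\sqrt D}{D-1}\right)^{jn}.
\ee
For fixed $j$ and large $D$ this tends to zero with $n$.

The other terms lie in a fixed real vector space of dimension at most
$2^{n[8+jh(\alpha)]}$, where $\alpha=3/(j\log D)$. For large $D$ this is below
$2^{9n}$. By a volume bound, at any fixed accuracy the set of outputs has a
trace-norm net of $\exp O(2^{9n})$ outputs. Their eigenvectors form a register.
The memory exponent is thus at most 9, whereas $E_C(\cN)$ is as large as we
please.

\section{Measurements}\label{mez}

We return to the measurement interaction (\ref{pointer}). Its Kraus operators
are diagonal, $A_j=\sum_xa_j(x)|x\rangle\langle x|$, with
$\sum_ja_j(x)a_j(y)^*=\Gamma_{xy}$. Each decomposition describes a reading $j$
of the environment, obtained with probability $|a_j(x)|^2$ when the pointer
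value is $x$. For a distribution $p$ of pointer values, let $H(X|J)$ be the
conditional entropy of the joint distribution $p(x)|a_j(x)|^2$, and define
\be
\label{CG}
C(\Gamma)=\max_p\min_{\{a_j\}}H(X|J).
\ee
The inner minimum is the coherence of formation \cite{wy} of the matrix
$\sqrt{p(x)}\,\Gamma_{xy}\sqrt{p(y)}$.

The entropy of a state is at most the entropy of its diagonal. Applying this to
each $A_j\omega A_j^\dag$ gives $E_C(\cN)\le E_1(\cN)\le C(\Gamma)$. For the
diagonal state $\omega$ with the maximizing $p$, the state $\rho_\omega$ is
maximally correlated and $E_F(\rho_\omega)=C(\Gamma)$. Entanglement of formation
is additive on such states \cite{vdc,wy}, so $E_C(\rho_\omega)=C(\Gamma)$.

The channel is degradable \cite{ds}. If $\Gamma\ne I$, its coherent information
at $I/D$ is $\log D-S(\Gamma/D)>0$, and (A) and (C) apply. If $\Gamma=I$, then
$C(\Gamma)=0$ and $\lceil n\log D\rceil$ bits suffice. We conclude that {\em for
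every measurement interaction and every $0<\epsilon<1$,}
\be
\label{pointerlaw}
\cM_\epsilon(\cN^{\otimes n})=2^{nC(\Gamma)+o(n)} .
\ee
{\em The exponent is the uncertainty about the pointer that remains after the
best reading of the environment.} Reading each particle's environment separately
is optimal. Collective readings, and readings adapted to the state, save at most
a subexponential factor.

For qubits with $|\langle e_0|e_1\rangle|=c$, Wootters' formula \cite{woo} gives
\be
\label{qubit}
C=h(u),\qquad u=\frac{1-\sqrt{1-c^2}}{2}.
\ee
Here $u$ is the least probability of error in telling the two records apart. Up
to a phase rotation, an optimal rule uses
$A_0={\rm diag}(\sqrt{1-u},\sqrt u)$ and $A_1={\rm diag}(\sqrt u,\sqrt{1-u})$.
It draws a string $J$ by the Born rule and keeps the amplitudes of $A_J\psi$
within Hamming distance $(u+\delta)n$ of $J$. By Hoeffding's inequality, the
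average discarded weight is at most $\exp(-2n\delta^2)$ for every $\psi$.

The capacity bound mentioned in the Introduction is $Q=1-h((1-c)/2)$. For
$c=1/2$ it gives $0.189$, while the true exponent is $0.355$. As $c\to0$ we have
$Q\sim c^2/(2\ln2)$ and $C\sim(c^2/4)\log(1/c^2)$, so the ratio diverges.

Statements (A) and (C) also fix the exponent, at every $\epsilon$, for other
familiar noises. If each particle is lost with probability $p<1/2$, the coherent
information at $I/D$ is $(1-2p)\log D>0$. The obvious Kraus decomposition gives
$E_1\le(1-p)\log D$, and this much entanglement can be distilled from
$\rho_{I/D}$. The exponent is therefore $(1-p)\log D$. It stays above
$\frac12\log D$ as $p$ rises to $1/2$, although $Q$ falls to zero.

For any channel from a qubit to a qubit, it is now known that
$E_C(\cN)=E_C(\rho_{I/2})=E_F(\rho_{I/2})$ \cite{fang}. Wootters' formula then
gives the exponent whenever the coherent information at $I/2$ is positive. For
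spontaneous decay with probability $g<1/2$ it is $h((1+\sqrt g)/2)$. For
depolarizing noise with entanglement fidelity $f$ it is
$h(\frac12+\sqrt{f(1-f)})$, provided that $h(f)+(1-f)\log3<1$.

\section{Emergence of the Heisenberg cut}\label{cut}

Let the available memory be $\cM$ bits, and suppose that $\Gamma\ne I$. By
Eq.~(\ref{pointerlaw}), the largest number of particles whose decohered state
can always be held as a proper mixture is $(1+o(1))\log\cM/C(\Gamma)$. With the
budget $\mu2^{\mu/2}$ of Ref.~\cite{srik}, this is
\be
\label{nmax}
n_{\max}=(1+o(1))\,\frac{\mu}{2C(\Gamma)} .
\ee
Without decoherence $C(\Gamma)=\log D$, and Srikanth's value is recovered.
Decoherence moves the cut outwards, and no encoding moves it further than
Eq.~(\ref{nmax}). For qubits and a budget of $10^{120}$ bits, the leading term
is about 400 at $c=1$, 1100 at $c=1/2$, and $16\,000$ at $c=1/10$.

The cut is sharp. At any fixed fraction below it, the fidelity is exponentially
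close to one for all states. At any fixed multiple above it, every register and
rule has fidelity tending to zero for some state.

Below the cut the transition can also be repeated. Suppose that arbitrary
unitary phases alternate with decoherence, and that a transition follows each
cycle. Channels do not increase the trace distance, so the errors at most add.
By (A), the stored state then reproduces the density operator of standard
quantum mechanics for exponentially many cycles.

Because the list is arbitrary, the lower bound applies to each particular data
structure. Products of clusters of at most $s$ particles have a net of
$\poly\,D^s$ bits at any fixed accuracy, and matrix product states of bond
dimension $\chi$ have one of $\poly\,\chi^2$ bits. A transition of nonvanishing
fidelity into these families therefore needs
\be
s\ge\frac{nC(\Gamma)}{\log D}-o(n),\qquad\chi\ge2^{nC(\Gamma)/2-o(n)} .
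\ee
In particular, {\em unless the records are exactly orthogonal, no rule that
collapses the system into unentangled states can reproduce the decohered density
operator for all inputs.}

Nor does a small quantum memory help. Suppose that $q$ qubits are added to the
register, loaded with any state that the rule chooses, and read out by any
channel. A net for their pure states takes $O(2^q)$ bits. Hence
$\max(\log\cM,q)\ge nC(\Gamma)-o(n)$.

\section{Conclusions}

We have computed the least memory with which an improper mixture of many
particles can be replaced by a proper one. For the channels covered by (B), its
exponent is the entanglement cost. For measurement interactions it is the
single-letter quantity $C(\Gamma)$, and a simple Born-rule transition attains
it. This gives quantitative content to the principle of least memory proposed in
Ref.~\cite{srik}. The bounds do not depend on whether nature follows that
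principle. They apply equally to a trajectory simulation, and to the preparation
of noisy states by classical messages \cite{sbt}.

The result has definite limits. It concerns the worst input, and our hard inputs
are random states; a state made by a short circuit can be stored as that circuit.
It counts the memory held after a transition, and leaves out the work needed to
carry the transition out. It fixes the exponent, and does not show that the
optimal ensemble is unique.

Two questions remain open. What is the exponent when neither (B) nor (C)
determines it? Section \ref{counter} shows that it can lie far below $E_C$, and
we do not know whether it vanishes when more than half of the particles are
lost. And can a hidden-variable model, whose memory states need not correspond
to quantum states, reproduce all measurement statistics at fixed error with a
smaller exponent?

\end{document}
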